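\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{propo}{Proposition}[subsection]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{A complete set of obstructions to the sliceness of virtual strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a virtual string of rank $m$ is slice as soon as it is realized, on the boundary of some oriented 3-manifold, by a curve lying in the $(8m+4)^5$-th derived subgroup of the fundamental group of that manifold. Intersection numbers in towers of abelian coverings therefore detect all non-slice strings. No fixed number of coverings suffices, and recognizing slice strings is NP-complete.
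\end{abstract}
\maketitle

\centerline{\bf Contents}
\medskip

\noindent{\bf 1. Introduction}

\noindent{\bf 2. Slice strings and towers}

\noindent{\bf 3. Short loops}

\noindent{\bf 4. Descending a tower}

\noindent{\bf 5. Proof of Theorem \ref{main}}

\noindent{\bf 6. Boolean operations on loops}

\noindent{\bf 7. Complexity of sliceness}

\noindent{\bf 8. Open questions}

\section{Introduction}

A virtual string records the order and the directions in which a closed curve on an oriented surface crosses itself. Its rank is the number of crossings. The string is slice if it comes from a curve that lies on the boundary of a handlebody and is contractible in it. Carter \cite{ca} found the first non-slice strings. Turaev \cite{tu} proved that a slice string has zero $u$-polynomial and a hyperbolic based matrix, and asked for further obstructions (\cite{tu}, Section 12, Question 3). Chen \cite{ch} has since found non-slice strings with hyperbolic based matrices.

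We give a complete set of obstructions. Call a string $h$-slice if it comes from a curve on the boundary of an oriented 3-manifold $M$ that lies in the $h$-th derived subgroup of $\pi_1(M)$. This condition forces certain intersection numbers to vanish in a tower of $h$ successive abelian coverings of the surface. For $h=2$ their vanishing implies Turaev's condition. Our main theorem says that for a string of rank $m$, the existence of such a tower of height $(8m+4)^5$ implies sliceness. The bound does not depend on $M$. The theorem can be viewed as a loop theorem for approximate null-homotopies: it produces disjoint simple curves on the surface from a polynomial number of homological conditions.

The definition of $h$-slice strings is modeled on the grope and solvable filtrations of knot concordance due to Cochran, Orr and Teichner \cite{cot}. In that language, the filtration of strings has only slice strings in its intersection, and the depth of a non-slice string is polynomially bounded by its rank.

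We also show that the obstructions cannot be made much simpler. Any monotone Boolean combination of conditions of the form ``this loop is contractible in the handlebody'' can be expressed by a single curve. This gives non-slice $h$-slice strings for every $h$. It also shows that sliceness is NP-hard, even among strings that pass any fixed number of our tests.

The closest earlier result is the planarity theorem of Maskit \cite{mas}, see also \cite{bo}, which describes the regular coverings of a surface with zero intersection form. The exchange of arcs between shortest loops in Section 3 comes from that theory and from Meeks and Yau \cite{my}, and it quickly gives the qualitative form of our theorem. The polynomial bound, proved in Sections 4 and 5, is the main new point. It uses the cut-and-paste operations from the proof of the loop theorem \cite{st}, without a disc to guide them. Casson and Long \cite{cl} used short geodesics to search for compressions. Homology of coverings was used to recognize simple curves in \cite{bz}, and the crossing numbers of curves lying deep in the lower central or derived series of a surface group were estimated in \cite{mp}. Combining equations in free groups into a single equation is a classical device, see \cite{mak}. On the algorithmic side, \cite{cp} treats contractibility in a given 3-manifold, and \cite{cor} proves that the corank of a general finitely presented group is NP-hard to compute.

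Our results concern the sliceness of strings only. They do not settle the corresponding problems for Gauss words or virtual knots, and we do not determine the optimal height; see Section 8.

\section{Slice strings and towers}

\subsection{Definitions}\label{defs}
All surfaces and 3-manifolds are oriented. A {\it loop} on a surface is a piecewise smooth map of an oriented circle. A {\it curve} is an immersed loop whose only singularities are transversal double points, called {\it crossings}. If $N$ is a normal subgroup of the fundamental group, we write $a\in N$ when the conjugacy class of the loop $a$ lies in $N$.

A {\it virtual string} $\alpha$ of {\it rank} $m$ is an oriented circle with $m$ disjoint ordered pairs of distinct points, called {\it arrows}. A curve $\omega$ {\it realizes} $\alpha$ if the arrows are the preimages of its crossings, each ordered so that the two tangent vectors form a positive basis. A regular neighborhood of $\omega$, together with $\omega$, is determined by $\alpha$ up to orientation-preserving homeomorphism (\cite{tu}, Section 4.1). Capping its boundary with discs, we obtain a closed surface $\Sigma(\alpha)$. Its genus $g$ is the {\it genus} of $\alpha$. Euler's formula gives
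\begin{equation}\label{euler} 2g\leq m+1. \end{equation}

The string $\alpha$ is {\it slice} if it is realized on the boundary of a handlebody by a curve contractible in that handlebody. It is {\it $h$-slice} if it is realized on the boundary of a compact connected 3-manifold $M$ by a curve lying in $\pi_1(M)^{(h)}$. Here $G^{(0)}=G$ and $G^{(j+1)}=[G^{(j)},G^{(j)}]$. A slice string is $h$-slice for all $h$.

\begin{lemma}\label{change}
Let a curve $\omega$ on a closed connected surface $\Sigma$ realize $\alpha$.

(i) If $\alpha$ is $h$-slice, then $\Sigma$ is a boundary component of a compact connected 3-manifold $M'$ with $\omega\in\pi_1(M')^{(h)}$.

(ii) If $\omega$ lies in the normal closure of a finite family of disjoint simple closed curves on $\Sigma$, then $\omega$ is contractible in a handlebody bounded by $\Sigma$.
\end{lemma}
\begin{proof}
(i) Take $M$ as in the definition. Glue $\Sigma\times[0,1]$ to $M$ by identifying a regular neighborhood of $\omega$ in $\Sigma\times 0$ with a regular neighborhood of the given curve in $\partial M$. The result is an oriented 3-manifold with boundary component $\Sigma\times 1$, and $\omega\times 1$ is homotopic in it to the given curve.

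(ii) Attach 2-handles to $\Sigma\times[0,1]$ along the family in $\Sigma\times 0$, and fill the new boundary components with handlebodies. The result is a handlebody bounded by $\Sigma\times 1$.
\end{proof}

\subsection{Towers}\label{towers}
Let $\Sigma$ be a closed connected surface and $\pi=\pi_1(\Sigma)$. For a normal subgroup $N\subset\pi$, denote by $\Sigma_N$ the corresponding covering. The loops in $N$ are those whose lifts to $\Sigma_N$ are closed.

Let $\FF$ be $\QQ$ or $\ZZ/p$ with $p$ prime. An {\it $\FF$-tower of height $h$} on $\Sigma$ is a sequence of normal subgroups $\pi=N_0\supset N_1\supset\cdots\supset N_h$ such that for all $j<h$,

(T1) the group $N_j/N_{j+1}$ embeds in a vector space over $\FF$;

(T2) any two lifts to $\Sigma_j=\Sigma_{N_j}$ of loops in $N_{j+1}$ have intersection number zero in $\FF$.

The tower {\it carries} a loop $\omega$ if $\omega\in N_h$. In a $\QQ$-tower all the groups $\pi/N_j$ are torsion-free. In a $\ZZ/p$-tower they are finite, and $N_{j+1}$ is determined by an isotropic subspace of $H_1(\Sigma_j;\ZZ/p)$ invariant under the deck transformations. Thus the existence of a $\ZZ/p$-tower of given height carrying $\omega$ is a finite problem of linear algebra.

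We shall use the standard fact that two 1-cycles on the boundary of a 3-manifold have intersection number zero in $\FF$ if both bound $\FF$-chains in the manifold. This holds for non-compact manifolds too, since the chains lie in a compact submanifold.

\begin{lemma}\label{obstruction}
If $\alpha$ is $h$-slice, then for every $\FF$, every curve $\omega$ realizing $\alpha$ on a closed connected surface $\Sigma$ is carried by an $\FF$-tower of height $h$.
\end{lemma}
\begin{proof}
Take $M'$ from Lemma \ref{change}. Set $G_0=\pi_1(M')$ and let $G_{j+1}$ be the kernel of $G_j\to H_1(G_j;\FF)$. The group $G_j$ is normal in $G_0$ and contains $G_0^{(j)}$. Let $N_j$ be its preimage in $\pi$. Then $\omega\in N_h$ and (T1) holds. The surface $\Sigma_j$ is a boundary component of the covering of $M'$ with fundamental group $G_j$. Every lift of a loop in $N_{j+1}$ bounds an $\FF$-chain in this covering. This gives (T2).
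\end{proof}

\subsection{The main theorem}

\begin{theor}\label{main}
Let $\alpha$ be a virtual string of rank $m$, let $\omega$ be the curve realizing it on $\Sigma(\alpha)$, and let $p$ be any prime. The following conditions are equivalent:

(a) $\alpha$ is slice;

(b) $\alpha$ is $(8m+4)^5$-slice;

(c) $\omega$ is carried by a $\QQ$-tower of height $(8m+4)^5$;

(d) $\omega$ is carried by $\ZZ/p$-towers of all heights.
\end{theor}

The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) and (a) $\Rightarrow$ (d) follow from Lemma \ref{obstruction}. We prove (d) $\Rightarrow$ (a) in Section 3 and (c) $\Rightarrow$ (a) in Section 5.

\subsection{Towers of height two}
For an arrow $e=(a,b)$ of $\alpha$, let $[e]\in H_1(\Sigma(\alpha))$ be the class of the loop traced by $\omega$ from $a$ to $b$. Recall from \cite{tu} that the based matrix of $\alpha$ is {\it hyperbolic} if the arrows can be partitioned into sets $X$ of at most two elements so that the classes $\sum_{e\in X}[e]$ and $[\omega]$ have zero pairwise intersection numbers.

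\begin{propo}\label{based}
If $\omega$ is carried by a $\QQ$-tower of height $2$, then the based matrix of $\alpha$ is hyperbolic.
\end{propo}
\begin{proof}
We have $\pi/N_1=H_1(\Sigma(\alpha))/\Lambda$, where $\Lambda$ is isotropic and contains $[\omega]$. Let $\Omega$ be a lift of $\omega$ to $\Sigma_1$, and let $x\neq0$ be an element of this quotient. The intersection number of $x\Omega$ and $\Omega$ is
$$\#\{e : [e]\equiv x \bmod \Lambda\}-\#\{e : [e]\equiv -x \bmod \Lambda\}.$$
It vanishes by (T2), and $x\neq -x$ by (T1). Hence the arrows with $[e]\notin\Lambda$ split into pairs $e,f$ with $[e]+[f]\in\Lambda$. These pairs and the remaining single arrows form the required partition.
\end{proof}

\section{Short loops}

In this section and the next one, $\Sigma$ is a closed connected surface with a Riemannian metric, $\pi=\pi_1(\Sigma)$, and $L>0$ is a fixed number. The length of a path $a$ is denoted by $|a|$. A loop $a$ is {\it short} if $|a|<L$. Only finitely many free homotopy classes contain short loops. Each non-trivial class contains a shortest loop, which is a closed geodesic.

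\subsection{Irreducible loops}
Let $N\subset\pi$ be a normal subgroup. A loop $a\in N$ is {\it $N$-irreducible} if it does not lie in the normal closure of the loops $b\in N$ with $|b|<|a|$. Such a loop is non-contractible and shortest in its class, so it is a closed geodesic. By induction over the finitely many minimal lengths below $L$, every short loop in $N$ lies in the normal closure of the short $N$-irreducible loops.

\begin{lemma}\label{exchange}
Let $a,b$ be $N$-irreducible loops, possibly equal. Suppose that every lift of $a$ to $\Sigma_N$ has intersection number zero in $\FF$ with every lift of $b$. Then $a$ and $b$ have no transversal intersection.
\end{lemma}
\begin{proof}
The lifts of $a$ and $b$ are embedded, since a non-embedded lift is a product of two shorter loops in $\Sigma_N$. Suppose that $a$ and $b$ cross transversally, and choose lifts $A,B$ that cross transversally at a point $x$. They are distinct simple closed geodesics, so all their intersections are transversal. By assumption they meet at a second point $y$.

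The points $x,y$ split $A$ into arcs $a_1,a_2$ and $B$ into arcs $b_1,b_2$, which we direct from $x$ to $y$. By symmetry we may assume that $b_1$ is a shortest one of the four. The loops $a_1b_1^{-1}$ and $b_1a_2^{-1}$ have length at most $|a|$ and have a corner at $x$. Hence they are homotopic to loops strictly shorter than $a$. Their projections lie in $N$, and their product is $A^{\pm1}$. This contradicts the irreducibility of $a$.
\end{proof}

\subsection{Towers of all heights}

\begin{theor}\label{qual}
Fix $\FF$. If a curve $\omega$ on $\Sigma$ is carried by $\FF$-towers of all heights, then it is contractible in a handlebody bounded by $\Sigma$.
\end{theor}
\begin{proof}
Take $L>|\omega|$. Choose a tower carrying $\omega$ whose height exceeds the number of free homotopy classes of short loops. For some $j$, the groups $N_j$ and $N_{j+1}$ contain the same short loops. By (T2) and Lemma \ref{exchange}, the short $N_j$-irreducible loops have no transversal intersections or self-intersections. They are therefore iterates of simple closed geodesics, any two of which are equal or disjoint. The curve $\omega$ lies in the normal closure of finitely many of these, and Lemma \ref{change}(ii) applies.
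\end{proof}

This proves (d) $\Rightarrow$ (a) in Theorem \ref{main}. The first claim of the next corollary also follows from the loop theorem.

\begin{corol}\label{anysurface}
Let a curve $\omega$ on $\Sigma$ realize $\alpha$. Then $\alpha$ is slice if and only if $\omega$ is contractible in a handlebody bounded by $\Sigma$. For this it suffices that for every $n$ there be a handlebody $H_n$ bounded by $\Sigma$ such that $\omega$ lies in the $n$-th term of the lower central series of $\pi_1(H_n)$.
\end{corol}
\begin{proof}
The first claim follows from Lemma \ref{obstruction} and Theorem \ref{qual}. For the second, apply the construction in the proof of Lemma \ref{obstruction} to $M'=H_n$ and $\FF=\ZZ/2$. The group $G_0/G_h$ is a finite 2-group depending only on $h$ and the genus of $\Sigma$. It is nilpotent, so $\omega\in G_h$ for large $n$. Thus $\omega$ is carried by $\ZZ/2$-towers of all heights.
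\end{proof}

\subsection{Compression subgroups}\label{compr}
A {\it compression subgroup} is the normal closure $K\subset\pi$ of a finite family of disjoint short simple closed curves. Surgery along this family turns $\Sigma$ into a union of closed surfaces. Let $g_1,\dots,g_r$ be the non-zero genera of these surfaces. The group $\pi/K$ is a free product of a free group and the surface groups of genera $g_1,\dots,g_r$. In particular it is torsion-free. By the uniqueness of free decompositions, the number
$$\delta(K)=\sum_{i=1}^r(2g_i-1)\geq0$$
depends only on $K$.

Suppose that a short simple closed curve $c\notin K$ is disjoint from the family. Then $c$ is essential on one of the surgered surfaces. Adding $c$ to the family gives a compression subgroup $K'$ with
\begin{equation}\label{drop}\delta(K')<\delta(K),\end{equation}
whether or not $c$ separates that surface.

\begin{lemma}\label{reduced}
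Every compression subgroup $K$ is the normal closure of a family $\C$ of disjoint, pairwise non-isotopic, short, $K$-irreducible simple closed geodesics.
\end{lemma}
\begin{proof}
The group $H_1(\Sigma_K)$ is generated by the lifts of the curves defining $K$. These lifts are disjoint, so the intersection form of $\Sigma_K$ is zero. By Lemma \ref{exchange}, the short $K$-irreducible loops are iterates of simple closed geodesics, any two of which are equal or disjoint. As $\pi/K$ is torsion-free, these simple geodesics lie in $K$. Hence their proper iterates are not irreducible. The short $K$-irreducible loops normally generate $K$, and we keep one from each unoriented isotopy class.
\end{proof}

We call $\C$ a {\it reduced family} for $K$. If $\Sigma$ has genus $g\geq2$, it has at most $3g-3$ members.

\section{Descending a tower}

Fix a $\QQ$-tower $N_0\supset\cdots\supset N_h$ on $\Sigma$. The two lemmas of this section simplify a short loop at the cost of moving it to a lower level of the tower. In both of them the loop stays short and stays outside a given normal subgroup. Note that shortness is preserved by rounding corners and by small perturbations.

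\subsection{Removing intersections with a reduced family}

\begin{lemma}\label{push}
Let $j\geq1$, and let $K\subset N_j$ be a compression subgroup with reduced family $\C$. Let $a\in N_j-K$ be a short curve meeting $\C$ transversally $k\geq1$ times. Then there is a short curve in $N_{j-1}-K$ meeting $\C$ transversally fewer than $k$ times.
\end{lemma}
\begin{proof}
Choose intersecting lifts $A,C$ to $\Sigma_{j-1}$ of $a$ and of some $c\in\C$. By (T2), the curve $A$ meets $C$ at two different values of its parameter. They split $a$ into two paths, $a=a_1a_2$, numbered so that $|a_1|\leq|a_2|$. Let $c_1$ be the projection of a shortest arc of $C$ leading from the initial point to the final point of the lift of $a_1$ in $A$. Write $c^{\pm1}=c_1c_2$, so that $|c_1|\leq|c_2|$.

The loops $a_1c_1^{-1}$ and $c_1a_2$ lie in $N_{j-1}$, and their product is $a$. The first has length at most $(|a|+|c|)/2<L$. If it is not in $K$, we choose it.

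Suppose that $a_1c_1^{-1}\in K$. Then $c_1a_2\notin K$. Moreover $|c_1|\leq|a_1|$, since otherwise
$$c^{\pm1}=(c_1a_1^{-1})(a_1c_2)$$
would be a product of two loops in $K$ strictly shorter than $c$. Hence $|c_1a_2|\leq|a|<L$, and we choose $c_1a_2$.

The chosen loop consists of $c_1$ and a subpath of $a$ whose interior meets $\C$ at most $k-2$ times. Pushing $c_1$ slightly off $c$, we obtain a short curve meeting $\C$ at most $k-1$ times.
\end{proof}

\subsection{Removing crossings}

\begin{lemma}\label{uncross}
Let $K\subset\pi$ be a normal subgroup, and let $a\in N_j-K$ be a short curve with $k\geq1$ crossings, where $j\geq k+1$. Then every neighborhood of $a$ contains a short curve in $N_{j-k-1}-K$ with fewer than $k$ crossings.
\end{lemma}
\begin{proof}
By a {\it marked crossing} we mean an ordered pair $(s,s')$ of distinct points of the parameter circle with $a(s)=a(s')$. There are $2k$ of them. Fix a lift of $a$ to $\Sigma_j$ and let $A_i$ be its projection to $\Sigma_i$ for $i<j$. The {\it label} of $(s,s')$ at level $i$ is the deck transformation $x$ of $\Sigma_i$ such that
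$$A_i(s)=xA_i(s').$$
The label of $(s',s)$ is then $x^{-1}$. For $x\neq1$, the intersections of the parametrized curves $A_i$ and $xA_i$ are transversal and correspond bijectively to the marked crossings with label $x$.

\smallskip
{\it Choice of a level.} By (T2), a label $x\neq 1$ that occurs at level $i<j$ occurs at least twice. The same is true for $x=1$, by reversing the pair. So the partition $\mathcal P_i$ of the marked crossings by their labels has at most $k$ classes. Each class of $\mathcal P_{i+1}$ is contained in a class of $\mathcal P_i$. Among the $k+1$ partitions $\mathcal P_{j-1},\dots,\mathcal P_{j-k-1}$, two consecutive ones must therefore coincide. Fix $i$ with
$$\mathcal P_{i+1}=\mathcal P_i,\qquad j-k-1\leq i\leq j-2.$$
From now on labels are taken at level $i$, and $A=A_i$. It suffices to find the required curve in $N_i-K$.

If some label is $1$, then the corresponding crossing splits $a$ into two loops in $N_i$. One of them is not in $K$, and rounding its corner finishes the proof.

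Assume that no label is $1$. The deck group is torsion-free, so no label equals its inverse. Hence two distinct marked crossings $(s,s')$, $(t,t')$ with the same label involve four distinct points. They also have the same label at level $i+1$. Consequently
\begin{equation}\label{pairloop} a[s,t]\,a[s',t']^{-1}\in N_{i+1}, \end{equation}
where $a[u,v]$ is the image under $a$ of any path from $u$ to $v$ on the circle. Call these two marked crossings a {\it good pair} if the points $s,t$ do not separate $s'$ from $t'$.

\smallskip
{\it A good pair exists.} Suppose not. We show that if $x$ is a label, then so is $x^2$.

Choose two marked crossings $(s,s')$, $(t,t')$ with label $x$ such that the open positively oriented arc $I$ from $s$ to $t$ contains no first point of a marked crossing with label $x$. Exactly one of $s',t'$ lies in $I$. Let $(u,u')$ be any other marked crossing with label $x$. If $s'\in I$, then the positive arc from $s$ to $u$ contains $I$ and $s'$, so it does not contain $u'$. If $t'\in I$, then the positive arc from $u$ to $t$ contains $I$ and $t'$, so it does not contain $u'$. In both cases $u'\notin I$.

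Thus $I$ contains exactly one second point of a marked crossing with label $x$. Equivalently, it contains exactly one first point of a marked crossing with label $x^{-1}$. This means that $x^{-1}A$ crosses $A|_I$ exactly once. It avoids the endpoints of $A|_I$, because the only lifts passing through them are $A$ and $xA$.

Close up $A|_I$ by a path along $xA$ from $xA(t')=A(t)$ to $xA(s')=A(s)$. By \eqref{pairloop}, the result is a lift of a loop in $N_{i+1}$. Since $a\in N_{i+1}$, condition (T2) shows that its intersection number with $x^{-1}A$ is zero. Hence $x^{-1}A$ meets $xA$. As $x^2\neq1$, it follows that $x^2$ is a label.

The elements $x,x^2,x^4,\dots$ are therefore all labels. They are distinct, since the deck group is torsion-free. This is impossible, so there is a good pair.

\smallskip
{\it Surgery at a good pair.} Let $(s,s')$, $(t,t')$ be a good pair. Exchanging the two marked crossings if necessary, we may assume that the cyclic order of the four points is $s,t,t',s'$ or $s,t,s',t'$. They split $a$ into four paths, $a=PQRS$, where $P$ runs from $s$ to $t$. Define two loops $r,b$ by
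$$\begin{array}{lll}
r=PR, & b=PQ^{-1}RS^{-1} & \text{for the order } s,t,t',s',\\[2pt]
r=PR^{-1}, & b=PSRQ & \text{for the order } s,t,s',t'.
\end{array}$$
By \eqref{pairloop}, $r\in N_i$. Now compute modulo the normal closure of $r$. In the first case, $a=PQP^{-1}S$ and $b=PQ^{-1}P^{-1}S^{-1}$, so $b$ is conjugate to $a^{-1}$. In the second case, $a=PQPS$ and $b=PSPQ$, so $b$ is conjugate to $a$. Hence $b\in N_i$, and at least one of $r,b$ is not in $K$.

Each of $r,b$ runs at most once along each of $P,Q,R,S$, so both are short. The loop $r$ passes only once through each of the crossings $a(s)$, $a(t)$. The loop $b$ is obtained from $a$ by smoothing both of them. After rounding the corners, both loops have fewer than $k$ crossings.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to prove (c) $\Rightarrow$ (a). Set $\Sigma=\Sigma(\alpha)$ and let $g$ be its genus. On a sphere or a torus every loop is homotopic to a power of a simple closed curve, and Lemma \ref{change}(ii) applies. So we assume that $g\geq2$.

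\subsection{A metric adapted to the string}\label{metric}
Take a Euclidean unit square for each crossing of $\omega$, with the two branches as its midlines. Glue the sides of the squares in pairs, following $\omega$ and respecting the orientations. The resulting surface is $\Sigma$. Its flat metric is singular only at the corners of the squares, which lie at distance $1/2$ from $\omega$. Replace it by a smooth Riemannian metric that agrees with it outside the $1/8$-neighborhoods of the corners. Then $\omega$ is a closed geodesic of length $2m$. Set
$$L=2m+1,\qquad W=8L=16m+8.$$
With this choice of $L$, the curve $\omega$ is short.

We use the following results of Freedman, Hass and Scott \cite{fhs}, valid on any closed oriented Riemannian surface. A shortest loop in a non-trivial free homotopy class is an iterate of a shortest loop in a primitive class. Shortest loops in primitive classes realize the minimal self-intersection numbers of their classes. Two such loops with distinct images realize the minimal intersection number of their classes. Multiple points are counted here with multiplicity.

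\begin{lemma}\label{count}
A short closed geodesic transversal to $\omega$ meets $\omega$ at most $W$ times. A short loop that is shortest in a primitive class has at most $W(W-1)/2$ self-intersections.
\end{lemma}
\begin{proof}
Cut the geodesic into $4L$ arcs of length less than $1/4$. An arc that meets $\omega$ lies in the flat part of $\Sigma$. Unfolding the squares along it, we obtain a straight segment in the plane, while $\omega$ unfolds into the lines of a unit grid. The segment meets at most one horizontal and one vertical line. This proves the first claim.

A short closed geodesic that is not transversal to $\omega$ is $\omega^{\pm1}$, and a parallel copy of it meets $\omega$ in $2m$ points. Thus every short closed geodesic is homotopic to a curve meeting $\omega$ at most $W$ times. The components of $\Sigma-\omega$ are discs. Replacing the arcs of the curve in these discs by chords, we obtain a homotopic curve with at most $W(W-1)/2$ crossings. The second claim now follows from \cite{fhs}.
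\end{proof}

\subsection{Adding one compression}
Let $N_0\supset\cdots\supset N_h$ be a $\QQ$-tower carrying $\omega$, and set $D=W^4/4$.

\begin{lemma}\label{round}
Let $D\leq j\leq h$, and let $K\subset N_j$ be a compression subgroup with $\omega\notin K$. Then there is a compression subgroup $K'\subset N_{j-D}$ with $\delta(K')<\delta(K)$.
\end{lemma}
\begin{proof}
Choose a reduced family $\C$ for $K$. Its members are simple geodesics and $\omega$ is a non-simple one, so they are transversal to $\omega$. By Lemma \ref{count} and \eqref{euler}, the curve $\omega$ meets $\C$ at most $(3g-3)W\leq W^2$ times. Starting from $\omega$ and applying Lemma \ref{push} repeatedly, we obtain a short curve $a\in N_{j-W^2}-K$ disjoint from $\C$.

A shortest loop homotopic to $a$ is an iterate of a loop $b$ that is shortest in a primitive class. The loop $b$ is short and is not in $K$. It lies in $N_{j-W^2}$, because the quotient of $\pi$ by this subgroup is torsion-free. Its geometric intersection number with each member of $\C$ is zero, since this holds for its iterate $a$. As $b\notin K$, its image is not a member of $\C$. By \cite{fhs}, it is disjoint from $\C$. By Lemma \ref{count}, a small perturbation turns $b$ into a short curve, disjoint from $\C$, with $k\leq W(W-1)/2$ crossings.

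Now apply Lemma \ref{uncross} repeatedly, staying in $\Sigma-\C$. The number of levels used is at most
$$\sum_{\kappa=1}^{k}(\kappa+1)=\frac{k(k+3)}2\leq \frac{W^4}8.$$
Since $W^2+W^4/8\leq D$, we end with a short simple closed curve $c\in N_{j-D}-K$ disjoint from $\C$. Let $K'$ be the normal closure of $\C\cup\{c\}$, and apply \eqref{drop}.
\end{proof}

\subsection{End of the proof}\label{end}
Suppose that $h=(8m+4)^5$. Since $m+1\leq W/8$, we have
$$(m+1)D\leq W^5/32=h.$$
Begin with the trivial compression subgroup $K\subset N_h$. By \eqref{euler}, it has $\delta(K)=2g-1\leq m$. As long as $\omega\notin K$, replace $K$ by the subgroup $K'$ of Lemma \ref{round}. The tower is high enough for $m+1$ such steps. Each step decreases the non-negative integer $\delta$, so at most $m$ steps can occur. Hence we reach a compression subgroup containing $\omega$. By Lemma \ref{change}(ii), the string $\alpha$ is slice. \qed

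\subsection{Remarks}
1. The reduced family is chosen afresh at each step. This uses no level of the tower, because the intersection form of $\Sigma_K$ is exactly zero. It is what keeps all lengths below $L$, and so keeps the cost of every step polynomial in $m$.

2. Theorem \ref{main} can be read as a lower bound on the number of crossings. Let a curve on the boundary of a compact connected 3-manifold $M$ lie in $\pi_1(M)^{(h)}$. Then either its string is slice, or it has more than $(h^{1/5}-4)/8$ crossings.

\section{Boolean operations on loops}

\subsection{Conjunction and disjunction}
Let $\Sigma$ be a closed connected surface of genus $g\geq2$, and let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\pi=\pi_1(\Sigma)$. Rename $a_1,b_1,a_2,b_2$ as $x_1,x_2,x_3,x_4$, and write $u*w=uw^2$. For $y,z\in\pi$, set $z_i=x_izx_i^{-1}$ and
\begin{align*}
y\wedge z&=[y,x_1]*\bigl([y,x_2]*\bigl([y,x_3]*([y,x_4]*z)\bigr)\bigr),\\
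y\vee z&=[y,z]*\bigl([y,z_1]*\bigl([y,z_2]*([y,z_3]*[y,z_4])\bigr)\bigr).
\end{align*}
If $y,z$ are words of length at most $\ell$, where $\ell\geq1$, then both new words have length at most $2^8\ell$. We say that a handlebody bounded by $\Sigma$ {\it kills} $y$ if $y$ is contractible in it.

\begin{lemma}\label{gates}
A handlebody $H$ bounded by $\Sigma$ kills $y\wedge z$ if and only if it kills both $y$ and $z$. It kills $y\vee z$ if and only if it kills at least one of them.
\end{lemma}
\begin{proof}
The ``if'' parts are clear. For the converse we work in the free group $\pi_1(H)$. The classes of $x_1,\dots,x_4$ span a 4-dimensional symplectic subspace of $H_1(\Sigma;\QQ)$. The kernel of the map to $H_1(H;\QQ)$ is isotropic, so the image of this subspace has dimension at least $2$. Hence $x_1,\dots,x_4$ do not lie in a cyclic subgroup of $\pi_1(H)$.

In a free group, the centralizer of a non-trivial element is cyclic and malnormal. Also, a non-trivial commutator is not a proper power \cite{sch}. So if $u$ is a commutator, the equality $u*w=1$ implies $u=w=1$.

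If $y\wedge z=1$, then $z=1$ and $y$ commutes with all $x_i$, whence $y=1$. If $y\vee z=1$, then $y$ commutes with $z,z_1,\dots,z_4$. Were both $y$ and $z$ non-trivial, malnormality would place all $x_i$ in the cyclic centralizer of $y$, which is impossible.
\end{proof}

\subsection{From words to strings}\label{words}
Present $\Sigma$ minus an open disc as a disc with $2g$ bands corresponding to the generators. A word $w$ of length $\ell$ is represented by a curve consisting of disjoint strands in the bands and $\ell$ chords in the disc. Let $\alpha(w)$ be the string of this curve. It has rank at most $\ell^2$ and genus at most $g$, and it can be computed from $w$ in polynomial time. By Corollary \ref{anysurface}, it is slice if and only if some handlebody bounded by $\Sigma$ kills $w$.

Set $w_0=w$ and $w_{h+1}=w_h\vee w_h$. By Lemma \ref{gates}, all the words $w_h$ are killed by the same handlebodies. By induction, $w_h\in\pi^{(h)}$. Taking $M=\Sigma\times[0,1]$, we see that $\alpha(w_h)$ is $h$-slice.

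\begin{theor}\label{deep}
For every $h\geq0$, there is a non-slice $h$-slice string of genus $2$ and rank at most $2^{16(h+1)}$.
\end{theor}
\begin{proof}
Take $g=2$ and $w=a_1\wedge b_1$. No handlebody kills both $a_1$ and $b_1$, since their intersection number is $\pm1$. So $\alpha(w_h)$ is $h$-slice and not slice. Its genus is $2$ because strings of smaller genus are slice. The word $w_h$ has length at most $2^{8(h+1)}$.
\end{proof}

By Proposition \ref{based}, for $h\geq2$ these strings have hyperbolic based matrices.

\section{Complexity of sliceness}

\subsection{Statement}
We give a string as the cyclic list of the endpoints of its arrows.

\begin{theor}\label{np}
Deciding whether a virtual string is slice is NP-complete. For strings of rank $m$ and genus $g\geq2$, the problem can be solved in time $m^{O(g)}$. Unless the Exponential Time Hypothesis fails, it cannot be solved in time $f(g)\,m^{o(g)}$ for any computable function $f$. For each fixed $h$, both lower bounds remain true for $h$-slice strings.
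\end{theor}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no system of obstructions can provide every non-slice string with a certificate verifiable in time polynomial in its rank.

\subsection{Lower bounds}
Consider the problem of deciding whether a simple graph with vertices $1,\dots,n$ has $k$ pairwise adjacent vertices. It is NP-complete. Under the Exponential Time Hypothesis, it cannot be solved in time $f(k)\,n^{o(k)}$ for any computable $f$, see \cite{chkx}. We may assume that $2\leq k\leq n$ and that the set $E$ of ordered pairs of adjacent vertices is non-empty.

Let $\Sigma$ have genus $k$. For $1\leq i\leq k$ and $1\leq v\leq n$, set $c_{i,v}=a_ib_i^v$. Consider the word
$$w=\bigwedge_{i<j}\ \bigvee_{(u,v)\in E}\ (c_{i,u}\wedge c_{j,v}),$$
where the multiple operations are bracketed along balanced binary trees. The depth of this expression is $O(\log n)$, so the length of $w$ is polynomial in $n$.

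Suppose that a handlebody kills $w$. For $u\neq v$, the loops $c_{i,u}$ and $c_{i,v}$ have intersection number $\pm(u-v)\neq0$. So for each $i$, the handlebody kills $c_{i,v}$ for at most one $v$. By Lemma \ref{gates}, there is exactly one such $v=v_i$, and the vertices $v_1,\dots,v_k$ are pairwise adjacent.

Conversely, let $v_1,\dots,v_k$ be pairwise adjacent. The loops $c_{i,v_i}$ are freely homotopic to disjoint simple closed curves, one in each handle of $\Sigma$. Some handlebody kills all of them, and by Lemma \ref{gates} it kills $w$.

Thus the graph has $k$ pairwise adjacent vertices if and only if $\alpha(w_h)$ is slice. For fixed $h$, this $h$-slice string is computed in polynomial time and has genus at most $k$. This proves both lower bounds.

\subsection{Upper bounds}
The surface $\Sigma=\Sigma(\alpha)$ is computed from $\alpha$ in polynomial time, and we may assume that $g\geq2$. Let $\alpha$ be slice. By Section \ref{end} and Lemmas \ref{reduced} and \ref{count}, the curve $\omega$ lies in the normal closure $K$ of a family $\C$ of disjoint essential simple closed curves meeting $\omega$ in at most $W^2$ points. After a small isotopy, $\C$ avoids the crossings. It is then described by the numbers of its points on the edges of the graph $\omega$ and by the way these points are joined in the complementary discs. This description has polynomial size.

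Given such a description, one performs the surgeries and writes $\omega$ as a word of polynomial length in the free product $\pi/K$ of Section \ref{compr}. One tests this word for triviality in polynomial time by deleting trivial syllables, using Dehn's algorithm in the factors of genus at least $2$ and homology in the factors of genus $1$. By Lemma \ref{change}(ii), a positive answer proves that $\alpha$ is slice. So the problem is in NP.

To enumerate the possible families $\C$, contract a spanning tree of the graph $\omega$ and delete edges until a single face remains. This face is a $4g$-gon. Adding diagonals, we obtain a one-vertex triangulation of $\Sigma$ with $6g-3$ edges. Each of these edges is homotopic to an edge path in $\omega$ of polynomial length. Hence $\C$ is isotopic to a normal family whose $6g-3$ normal coordinates are bounded by a polynomial in $m$. There are $m^{O(g)}$ such families, and we test each as above. This completes the proof of Theorem \ref{np}. \qed

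\section{Open questions}

1. Let $h(m)$ be the least integer $h$ such that every $h$-slice string of rank at most $m$ is slice. Theorems \ref{main} and \ref{deep} show that, for large $m$, it lies between a positive multiple of $\log m$ and $(8m+4)^5$. What is its order of growth?

2. Does a polynomial height suffice for $\ZZ/p$-towers with fixed $p$? Our proof uses the absence of torsion in Lemmas \ref{uncross} and \ref{round}.

3. Suppose that for every $h$, two strings are realized on the two ends of a 3-dimensional cobordism by curves that are conjugate modulo the $h$-th derived subgroup of its fundamental group. Is there a cobordism in which they are realized by homotopic curves?

4. Can the slice genus of a string be recovered from intersection numbers in coverings?

5. Is there an analogue of Theorem \ref{main} for Gauss words, that is, for strings whose arrows are not directed? The present method does not apply, because a Gauss word does not determine a surface.

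\end{document}
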